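\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tail}{\overline{\nu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Optimality of a refraction strategy: a short proof]{A short proof of the optimality of a refraction strategy subject to Parisian ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dividend payments, refraction strategies, Parisian ruin, spectrally negative L\'evy process, log-convex tail}

\begin{abstract}
Locas \& Renaud showed that a refraction strategy solves de Finetti's problem with bounded dividend rates and exponential Parisian ruin, provided the L\'evy measure has a completely monotone density. We give a short proof of their theorem, including the formula for the value function and the characterization of the threshold. The main inequality comes from a factorization of a Laplace transform and a comparison of signs. No convexity property of scale functions is used, and it is enough for the tail of the L\'evy measure to be log-convex.
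\end{abstract}

\maketitle

\section{Introduction}

De Finetti's problem \cite{dF} asks how a company should pay dividends in order to maximize their expected present value up to ruin. Its systematic study for spectrally negative L\'evy processes (SNLPs) began with Avram, Palmowski \& Pistorius \cite{APP}. Loeffen \cite{L08} then proved that a barrier strategy is optimal when the L\'evy measure has a completely monotone density. Kyprianou, Rivero \& Song \cite{KRS} weakened this hypothesis to a log-convex density, and Loeffen \& Renaud \cite{LR10} to a log-convex tail.

When dividends must be paid at a bounded rate, refraction strategies take the place of barrier strategies. Kyprianou, Loeffen \& P\'erez \cite{KLP} proved their optimality for a completely monotone density. Shen, Yin \& Yuen \cite{SYY} gave another treatment under the same hypothesis, which reduces by approximation to the concavity argument of \cite{KLP}.

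Both problems have a Parisian version, in which the surplus may stay negative for an exponential time before ruin is declared. Renaud \cite{R19} solved the first for a log-convex tail, and Locas \& Renaud \cite{LocR} solved the second for a completely monotone density. The proof in \cite{LocR} computes the performance of every refraction strategy, using fluctuation identities and an approximation by processes of bounded variation. It then shows that the best of these functions is concave, by writing a scale function as an exponential minus a completely monotone function and studying the signs in the resulting Bernstein representation.

In this paper, we prove the theorem of \cite{LocR} without these steps, and under the log-convex tail condition.

\subsection{Model, control problem and main result}

Let $X$ be an SNLP with respect to a filtration $(\mathcal F_t)_{t\ge0}$, started at $x$ under $\mathbf P_x$. Its L\'evy measure $\nu$ is written on $(0,\infty)$ and has tail $\tail(z)=\nu(z,\infty)$. Fix a Parisian rate $p>0$, a discount rate $q>0$ and a maximal dividend rate $K>0$. If $X$ has paths of bounded variation (BV), with drift $c$, we assume as in \cite{LocR} that $K<c$.

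A strategy $\pi$ is a progressively measurable dividend rate $(l_t)_{t\ge0}$, and its controlled process is $U_t=X_t-\int_0^t l_s\,\dd s$. It is admissible if $0\le l_t\le K\one_{\{U_t\ge0\}}$. Each excursion of $U$ below zero receives its own independent exponential clock of rate $p$, and ruin occurs at the first time $\kappa$ at which an excursion outlasts its clock. Given the path, an excursion of length $\ell$ is survived with probability $e^{-p\ell}$ (see also \cite{LRZ,R19}). Hence the performance of $\pi$ is
\begin{equation}\label{performance}
V_\pi(x)=\E_x\Big[\int_0^\kappa e^{-qt}l_t\,\dd t\Big]=\E_x\Big[\int_0^\infty e^{-\Lambda_t}l_t\,\dd t\Big],
\qquad \Lambda_t=qt+p\int_0^t\one_{\{U_s<0\}}\,\dd s .
\end{equation}
The value function is $V=\sup_\pi V_\pi$, the supremum being over admissible strategies, and $\pi$ is optimal if $V_\pi=V$ on $\R$.

For $b\ge0$, the refraction strategy $\pi_b$ is given by $l_t=K\one_{\{U_t>b\}}$. By Kyprianou \& Loeffen \cite[Theorems 1 and 6(iv)]{KL}, the equation $\dd U_t=\dd X_t-K\one_{\{U_t>b\}}\dd t$ has a unique strong solution, and its $q$-resolvent is absolutely continuous. In particular, this process spends zero time at $b$.

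\begin{thm}\label{main}
If $\tail$ is log-convex on $(0,\infty)$, and in particular if $\nu$ has a completely monotone density, then $\pi_{b^*}$ is optimal for some $b^*\ge0$.
\end{thm}

The case $\nu=0$ is allowed. A completely monotone density has a completely monotone tail, and such a function is log-convex. The example $\tail(z)=\max(e^{-2z},e^{-1-z})$ shows that our hypothesis is strictly weaker. Theorem~\ref{full} below identifies $b^*$ and $V$. Together, these two results contain Theorems 1.1 and 4.6 of \cite{LocR}.

\subsection{Contributions and outline of the paper}

We take from \cite{LocR}, which follows \cite{KLP}, the formulas for a candidate value function $v$ and for an auxiliary function $h$ whose minimizer is the threshold. None of the results of these papers is assumed. The difficulty is to prove that $v'\le1$ above $b^*$, and we do so in two steps:
\begin{itemize}
\item we show that $1-v'(b^*+\cdot)$ is the convolution of an explicit measure with a probability law (Proposition~\ref{slope});
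\item we show that this measure is positive (Proposition~\ref{positive}), because its density is obtained by integrating $\tail$ against $h'$, and $h'$ changes sign at most once to the left of $b^*$.
\end{itemize}
The second fact about $h'$ is almost immediate once $b^*$ is defined as the first point of $[0,\infty)$ at which $h'\ge0$. This is why no convexity theorem is needed. A single application of It\^o's formula then shows both that $v$ dominates every strategy and that $\pi_{b^*}$ attains it.

The sign comparison in the second step is a classical device for log-convex kernels; see de Bruijn \& Erd\H{o}s \cite{dBE} and Karlin \cite{Karlin}. Its closest use known to us is by Loeffen \& Palmowski \cite[Theorem 2]{LP}, who apply it at the first zero of the solution of a renewal-type equation, for a singular control problem with capital injections. Lemma~\ref{identity} is akin to an identity for scale functions in \cite[Section 4]{KL}.

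Section~\ref{prelim} collects standard facts and proves one transform identity. Section~\ref{refraction} contains the two steps above, and Section~\ref{verification} contains the verification.

\section{Preliminary results}\label{prelim}

Throughout, $\tail$ is log-convex. So either $\nu=0$, or $\tail$ is positive, continuous and strictly decreasing. Primes denote right derivatives. We write $\widehat g(\theta)=\int_\R e^{-\theta x}g(x)\,\dd x$ for the two-sided Laplace transform, and similarly for measures. All transforms below converge absolutely on the stated intervals, so they determine the function or measure. The facts quoted in the next two subsections can be found in \cite[Chapter 8]{K14} and \cite[Section 2]{KKR}.

\subsection{Spectrally negative L\'evy processes}

The Laplace exponent and the generator of $X$ are
\begin{align*}
\psi(\theta)&=\gamma\theta+\tfrac{\sigma^2}{2}\theta^2+\int_0^\infty\big(e^{-\theta z}-1+\theta z\one_{\{z\le1\}}\big)\,\nu(\dd z),\\
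\Gamma g(x)&=\gamma g'(x)+\tfrac{\sigma^2}{2}g''(x)+\int_0^\infty\big(g(x-z)-g(x)+zg'(x)\one_{\{z\le1\}}\big)\,\nu(\dd z).
\end{align*}
We always have $\int_0^1z\tail(z)\,\dd z<\infty$ and $\psi(\theta)/\theta^2\to\sigma^2/2$ as $\theta\to\infty$. In the BV case, $\sigma=0$, $\int_0^1\tail(z)\,\dd z<\infty$ and $\psi(\theta)/\theta\to c$.

The SNLP $Y_t=X_t-Kt$ has exponent $\psi_K(\theta)=\psi(\theta)-K\theta$. Define $\Phi,\eta,\varphi>0$ and $\chi$ by
\[
\psi(\Phi)=q,\qquad \psi(\eta)=p+q,\qquad \psi_K(\varphi)=q,\qquad \chi(\theta)=\frac{\psi(\theta)-q}{\theta}.
\]
Then $\Phi<\eta\wedge\varphi$. If $I=-\inf_{t\le \mathbf e}Y_t$, where $Y_0=0$ and $\mathbf e$ is an independent exponential time of rate $q$, the Wiener--Hopf factorization gives
\begin{equation}\label{WH}
\E\big[e^{-\theta I}\big]=\frac q\varphi\,\frac{\theta-\varphi}{\psi_K(\theta)-q},\qquad \theta>\varphi .
\end{equation}

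\subsection{Scale functions}

The $q$-scale function $W$ of $X$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and satisfies $\widehat W=1/(\psi-q)$ on $(\Phi,\infty)$. Thus the measure $\dd W$ has transform $1/\chi$. We have $W(0)>0$ if and only if $X$ has paths of BV, and $W\in C^1(0,\infty)$ because $\nu$ has no atoms. Let $\bbW$ be the $q$-scale function of $Y$.

For $x\in\R$, set
\[
Z(x)=p\int_0^\infty e^{-\eta y}W(x+y)\,\dd y,\qquad h(x)=\varphi\int_0^\infty e^{-\varphi y}Z'(x+y)\,\dd y .
\]
In the notation of \cite{LocR}, $Z=Z_{q,p}$, $h=h_p$, $\eta=\Phi(p+q)$ and $\varphi=\Phi_K(q)$. It is important here that $h$ is defined on the whole line. We have $Z(x)=e^{\eta x}$ for $x\le0$, and
\begin{equation}\label{ode}
Z'=\eta Z-pW,\qquad h'=\varphi\,(h-Z').
\end{equation}
Since $W$ is increasing, $Z'>0$ and $h>0$. By \eqref{ode}, $h'$ is right-continuous, is $C^1$ away from $0$, and can jump at $0$ only in the BV case.

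For $s<\lambda$, the map $g\mapsto\int_0^\infty e^{-\lambda y}g(\cdot+y)\,\dd y$ divides $\widehat g(s)$ by $\lambda-s$. Therefore, for $\Phi<s<\eta\wedge\varphi$,
\begin{equation}\label{transforms}
\widehat{Z'}(s)=s\widehat Z(s)=\frac{p}{(\eta-s)\chi(s)},\qquad
\widehat{h'}(s)=s\widehat h(s)=\frac{p\varphi s}{(\eta-s)(\varphi-s)\chi(s)} .
\end{equation}
In particular, $h$ and $h'$ are integrable on every half-line $(-\infty,n]$. It follows that $h(-\infty)=0$ and, by \eqref{ode}, that both functions are bounded on these half-lines.

\subsection{A transform identity}

For $b\in\R$, define a function on $(0,\infty)$ and a signed measure on $[0,\infty)$ by
\[
m_b(x)=qh(b)+\int_0^\infty\tail(x+z)\,h'(b-z)\,\dd z,\qquad
M_b(\dd x)=\tfrac{\sigma^2}{2}h'(b)\,\delta_0(\dd x)+m_b(x)\,\dd x .
\]
The function $m_b$ is continuous, and it is bounded on $[1,\infty)$.

\begin{lem}\label{identity}
For $b\ge0$ and $\theta>\varphi$,
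\begin{equation}\label{key}
\chi(\theta)\int_0^\infty e^{-\theta x}h'(b+x)\,\dd x=\widehat{M_b}(\theta).
\end{equation}
\end{lem}

\begin{proof}
Fix $\theta$ and let $a(z)=\one_{\{z>0\}}\int_0^\infty e^{-\theta x}\big(q+\tail(x+z)\big)\,\dd x$. For $0<s<\theta$, the formula for $\psi$ and Tonelli's theorem give
\[
\frac{\chi(\theta)-\chi(s)}{\theta-s}=\frac{\sigma^2}{2}+\int_0^\infty\frac{e^{-sy}-e^{-\theta y}}{\theta-s}\big(q+\tail(y)\big)\,\dd y=\frac{\sigma^2}{2}+\widehat a(s).
\]
So $a$ is integrable near $0$, and it is bounded on $[1,\infty)$. As $h(-\infty)=0$, the right side of \eqref{key} equals $\frac{\sigma^2}{2}h'(b)+(a*h')(b)$.

Now view both sides of \eqref{key} as right-continuous functions of $b\in\R$. By \eqref{transforms}, their difference has, at $s\in(\Phi,\eta\wedge\varphi)$, the transform
\[
\Big(\frac{\chi(\theta)}{\theta-s}-\frac{\chi(\theta)-\chi(s)}{\theta-s}\Big)\widehat{h'}(s)=\frac{p\varphi s}{(\theta-s)(\eta-s)(\varphi-s)} .
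\]
This rational function vanishes at infinity and its poles lie to the right of $s$. By partial fractions, it is the transform of a function that vanishes on $[0,\infty)$.
\end{proof}

\section{Refraction strategies}\label{refraction}

\subsection{The optimal threshold}

Define
\[
b^*=\inf\{x\ge0: h'(x)\ge0\},\qquad m=m_{b^*},\qquad M=M_{b^*}.
\]
By \eqref{transforms}, $\widehat h(s)\to\infty$ as $s\downarrow\Phi>0$, so $h$ is unbounded on $[0,\infty)$ and $b^*$ is finite. We have $h'<0$ on $[0,b^*)$ and $h'(b^*)\ge0$, with $h'(b^*)=0$ if $b^*>0$. The next proof is the only place where the full strength of log-convexity is used.

\begin{prop}\label{positive}
We have $m>0$ on $(0,\infty)$. Hence $M$ is a positive measure.
\end{prop}

\begin{proof}
If $\nu=0$, or if $h'\ge0$ on $(-\infty,b^*)$, then $m\ge qh(b^*)>0$. Assume that neither holds.

On $(-\infty,0)$, the function $e^{-\varphi x}h'(x)$ is decreasing, since by \eqref{ode} its derivative is $-\varphi e^{-\varphi x}Z''(x)<0$. Also, $h'<0$ on $[0,b^*)$, and $h'$ is positive somewhere on $(-\infty,0)$ because $h(0)>h(-\infty)$. So there is $z_0\in(0,\infty)$ such that
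\begin{equation}\label{signs}
h'(b^*-z)<0\quad\text{for }0<z<z_0,\qquad h'(b^*-z)\ge0\quad\text{for }z>z_0 .
\end{equation}

We claim that $m$ extends continuously to $0$, with $m(0)\ge0$. If $b^*>0$, then $h'(b^*)=0$, $h''(b^*)\ge0$ and $h'(b^*-z)=O(z)$ as $z\to0$. If $b^*=0$, then $h'(0-)<0\le h'(0)$, so we are in the BV case. In both cases, $\int_0^\infty\tail(z)|h'(b^*-z)|\,\dd z<\infty$, which gives the extension, and $M$ has no atom. Multiplying \eqref{key} by $\theta$ and letting $\theta\to\infty$, we obtain $m(0)=\frac{\sigma^2}{2}h''(b^*)$ in the first case and $m(0)=c\,h'(0)$ in the second. This proves the claim.

Now fix $x>0$. By log-convexity, $\tail(x+z)/\tail(z)$ is nondecreasing in $z$. Let $r\in(0,1)$ be its value at $z_0$. Then
\[
m(x)-r\,m(0)=(1-r)\,qh(b^*)+\int_0^\infty\big(\tail(x+z)-r\,\tail(z)\big)\,h'(b^*-z)\,\dd z .
\]
By \eqref{signs}, both factors of the integrand are nonpositive for $z<z_0$ and nonnegative for $z>z_0$. Hence $m(x)>0$.
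\end{proof}

\begin{cor}\label{minimizer}
We have $h'>0$ on $(b^*,\infty)$, so $b^*$ is the unique minimizer of $h$ on $[0,\infty)$.
\end{cor}

\begin{proof}
By \eqref{key}, $h'(b^*+\cdot)$ is a density of $M*\dd W$. So $h'(b^*+x)\ge\int_{[0,x)}m(x-y)\,\dd W(y)$ for almost every $x>0$, and then for every $x>0$ by Fatou's lemma. This integral is positive.
\end{proof}

\subsection{The candidate value function}

Define
\begin{equation}\label{candidate}
v=\frac{Z}{h(b^*)}+K\,\bbW*f,\qquad\text{where}\quad f=\Big(\frac{Z'}{h(b^*)}-1\Big)\one_{[b^*,\infty)} .
\end{equation}
Then $v$ is absolutely continuous and $v'=Z'/h(b^*)+Kf*\dd\bbW$ is right-continuous. Both are bounded on every half-line $(-\infty,n]$. Let $D=(1-v')\one_{[b^*,\infty)}$. Since $D=-f-Kf*\dd\bbW$, we have, for $\theta>\varphi$,
\begin{equation}\label{Dhat}
\widehat D(\theta)=-\widehat f(\theta)\Big(1+\frac{K\theta}{\psi_K(\theta)-q}\Big)=-\widehat f(\theta)\,\frac{\psi(\theta)-q}{\psi_K(\theta)-q}.
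\end{equation}

\begin{prop}\label{slope}
We have $v'\ge1$ on $[0,b^*)$, $v'\le1$ on $[b^*,\infty)$, and $|v(x)|=O(x)$ as $x\to\infty$.
\end{prop}

\begin{proof}
On $[0,b^*)$, we have $Z'=h-h'/\varphi>h>h(b^*)$, which is the first assertion.

Next, substituting $Z'=h-h'/\varphi$ in $f$ and integrating by parts, we get, for $\theta>\varphi$,
\[
\widehat f(\theta)=\frac{e^{-\theta b^*}}{h(b^*)}\Big(\frac1\theta-\frac1\varphi\Big)\int_0^\infty e^{-\theta x}h'(b^*+x)\,\dd x .
\]
Insert this in \eqref{Dhat}, and use \eqref{key} and \eqref{WH}, to find
\[
\int_0^\infty e^{-\theta x}D(b^*+x)\,\dd x=\frac{\widehat M(\theta)}{\varphi h(b^*)}\,\frac{\theta-\varphi}{\psi_K(\theta)-q}=\frac{\widehat M(\theta)\,\E\big[e^{-\theta I}\big]}{qh(b^*)} .
\]
Thus $qh(b^*)D(b^*+\cdot)$ is a density of the convolution of $M$ with the law of $I$. By Proposition~\ref{positive}, $D\ge0$ almost everywhere, and so everywhere by right-continuity. Moreover, $qh(b^*)\int_0^xD(b^*+y)\,\dd y\le M[0,x]=O(x)$, which gives the bound on $v$.
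\end{proof}

\section{Verification of optimality}\label{verification}

We first check that $v$ solves the expected equation after smoothing. This form of the equation requires no further regularity of $v$.

\begin{lem}\label{equation}
For every $\rho\in C_c^\infty(\R)$, we have $(\Gamma-q)(v*\rho)=\big(pv\one_{(-\infty,0)}-KD\big)*\rho$.
\end{lem}

\begin{proof}
Suppose that $g$ and $k$ are bounded on left half-lines and that $(\psi-q)\widehat g=\widehat k$ on an open subinterval of $(0,\infty)$. Then $(\Gamma-q)(g*\rho)=k*\rho$, since both sides are continuous and, by Fubini's theorem, have the same transform. This applies to $(g,k)=(Z,\,pZ\one_{(-\infty,0)})$ by \eqref{transforms}, and to $(g,k)=(K\bbW*f,\,-KD)$ by \eqref{Dhat}. Divide the first resulting equation by $h(b^*)$ and add the second.
\end{proof}

\begin{lem}\label{verif}
We have $V_\pi\le v$ for every admissible $\pi$, with equality for $\pi=\pi_{b^*}$.
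\end{lem}

\begin{proof}
Fix an admissible $\pi$ and $n>x$, and let $T_n=\inf\{t\ge0:U_t>n\}$. There are no positive jumps, so $U\le n$ up to time $T_n$, and $U_{T_n}=n$ if $T_n<\infty$. Let $v_\varepsilon=v*\rho_\varepsilon$, where $\rho_\varepsilon$ is a smooth probability density supported in $[-\varepsilon,0]$. By It\^o's formula,
\[
e^{-\Lambda_t}v_\varepsilon(U_t)+\int_0^te^{-\Lambda_s}\Big[l_sv_\varepsilon'(U_s)-\big(\Gamma-q-p\one_{\{U_s<0\}}\big)v_\varepsilon(U_s)\Big]\dd s
\]
is a local martingale. Stopped at $T_n$ it is bounded, so its expectation at $T_n$ is $v_\varepsilon(x)$.

Let $\varepsilon\downarrow0$. If $g$ is right-continuous, then $g*\rho_\varepsilon\to g$ at every point. So, by Lemma~\ref{equation}, the bracket converges boundedly on $[0,T_n)$ to $l_sv'(U_s)+KD(U_s)=l_s+R_s$, where
\[
R_s=\big(K\one_{\{U_s\ge b^*\}}-l_s\big)\big(1-v'(U_s)\big).
\]
Consequently,
\[
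v(x)=v(n)\,\E_x\big[e^{-\Lambda_{T_n}}\one_{\{T_n<\infty\}}\big]+\E_x\Big[\int_0^{T_n}e^{-\Lambda_s}(l_s+R_s)\,\dd s\Big].
\]
Proposition~\ref{slope} and admissibility give $R_s\ge0$. Since $X\ge U$ and $e^{\Phi X_t-qt}$ is a positive martingale, the first expectation is at most $e^{-\Phi(n-x)}$, while $|v(n)|=O(n)$. Letting $n\to\infty$, we deduce from monotone convergence and \eqref{performance} that
\[
v(x)=V_\pi(x)+\E_x\Big[\int_0^\infty e^{-\Lambda_s}R_s\,\dd s\Big]\ge V_\pi(x).
\]
For $\pi=\pi_{b^*}$, we have $R_s=0$ unless $U_s=b^*$. The refracted process spends zero time at $b^*$, so equality holds.
\end{proof}

This proves Theorem~\ref{main}. We end with the explicit form of the solution.

\begin{thm}\label{full}
Assume that $\tail$ is log-convex, which holds if $\nu$ has a completely monotone density. Then $h$ has a unique minimizer $b^*$ on $[0,\infty)$, the strategy $\pi_{b^*}$ is optimal, and
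\[
V(x)=\frac{1}{h(b^*)}\Big(Z(x)+K\one_{\{x\ge b^*\}}\int_{b^*}^x\bbW(x-y)\big(Z'(y)-h(b^*)\big)\,\dd y\Big),\qquad x\in\R .
\]
Moreover,
\begin{equation}\label{h0}
h(0)=\varphi\,\frac{\eta-p/K}{\varphi-\eta}\quad\text{if }\eta\ne\varphi,\qquad h(0)=\frac{\varphi\,\psi_K'(\varphi)}{K}\quad\text{if }\eta=\varphi,
\end{equation}
and the threshold is determined as follows:
\begin{enumerate}
\item if $h(0)<\eta-pW(0)$, then $b^*$ is the unique positive solution of $h(b)=Z'(b)$;
\item otherwise, $b^*=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement is Corollary~\ref{minimizer} and Lemma~\ref{verif}, with $v$ given by \eqref{candidate}. By definition, $b^*>0$ if and only if $h'(0)<0$, and in that case $b^*$ is the only zero of $h'$ on $(0,\infty)$ by Corollary~\ref{minimizer}. Since $h'=\varphi(h-Z')$ and $Z'(0)=\eta-pW(0)$, this gives (1) and (2).

Finally, removing the contribution of $(-\infty,0)$ from $\widehat{Z'}$ in \eqref{transforms}, we get
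\[
\int_0^\infty e^{-sy}Z'(y)\,\dd y=\frac{p/\chi(s)-\eta}{\eta-s}.
\]
This extends analytically to all $s>\Phi$, the singularity at $\eta$ being removable. Letting $s\to\varphi$, with $\chi(\varphi)=K$ and $\chi'(\varphi)=\psi_K'(\varphi)/\varphi$, yields \eqref{h0}.\footnote{In the notation of \cite{LocR}, $h(0)=\varphi\,C(K,p)$. The second formula in \eqref{h0} is the continuous extension of the first. It corrects the value printed there for $C(K,p_0)$.}
\end{proof}

\end{document}
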